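\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\let\Im\relax \DeclareMathOperator{\Im}{Im}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
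\newcommand{\fH}{\mathfrak H}

\title{On spectral synthesis and summability\\ of root vector expansions\\
for $n\times n$ Dirac type operators.\\ Application to the Timoshenko beam model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the operator $L$ generated by the $n\times n$ Dirac type system
\[
 -iB(x)^{-1}\bigl(y'+Q(x)y\bigr)=\la y,\qquad B=B^*,\qquad x\in[0,\ell],
\]
with arbitrary two-point boundary conditions. The root vectors of $L$ can be
complete even if these conditions are not regular. We determine exactly when
their expansions can be summed by a linear method.

Let $\Delta_0$ be the characteristic determinant of the unperturbed problem and
let $Q\in L^p$, $p>1$. We prove that a summation method exists if and only if
the root vectors are complete and $\Delta_0\not\equiv0$. The same condition is
necessary and sufficient for all finite sums $L\oplus\dots\oplus L$ to admit
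spectral synthesis. Sufficiency holds for $Q\in L^1$, with an explicit method,
while necessity fails for $p=1$. For smooth $2\times2$ systems satisfying the
standard determinant condition for completeness, we prove that $L$ itself admits
spectral synthesis if and only if $\Delta_0\not\equiv0$.

As an application, we sum the modal expansions of the damped Timoshenko beam
with separated wave speeds, for all values of the boundary feedback parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the boundary value problem
\begin{gather}
 \cL y:=-iB(x)^{-1}\bigl(y'+Q(x)y\bigr)=\la y,\qquad x\in[0,\ell],\label{eq:sys}\\
 Uy:=Cy(0)+Dy(\ell)=0,\qquad C,D\in\bC^{n\times n},\quad\rank(C\ D)=n.\label{eq:bc}
\end{gather}
We use the setting of Lunyov and Malamud~\cite{LM21}. The weight
$B=\diag(\beta_1,\dots,\beta_n)$ is real, measurable and bounded. Each
$\beta_j$, and each difference $\beta_j-\beta_k\not\equiv0$, has constant sign
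and is bounded away from zero. The potential $Q$ is summable and
\begin{equation}\label{eq:norm}
 Q_{jk}\equiv0\quad\text{if}\quad\beta_j\equiv\beta_k .
\end{equation}
Condition~\eqref{eq:norm} is only a normalization. If $Q_{\rm d}$ is the part of
$Q$ that violates it, substitute $y=W\tilde y$, where $W'+Q_{\rm d}W=0$ and
$W(0)=I$. This similarity removes $Q_{\rm d}$, preserves the class $L^p$ of the
potential, and replaces $D$ by $DW(\ell)$; see~\cite[Section~6.4]{LM21}.

Let $\fH$ be the space $L^2([0,\ell];\bC^n)$ with weight $|B|$. The operator
$L=L_U(Q)$ acts by $\cL$ on the absolutely continuous $y$ with $\cL y\in\fH$ and
$Uy=0$. Let $\Phi(x,\la)$ be the matrix solution of~\eqref{eq:sys} with
$\Phi(0,\la)=I$. For $Q=0$ it equals $\Phi_0=\diag(e^{i\la\rho_k(x)})$, where
$\rho_k(x)=\int_0^x\beta_k$. Put
\[
 A(\la)=C+D\Phi(\ell,\la),\quad A_0(\la)=C+D\Phi_0(\ell,\la),\quad
 \Delta=\det A,\quad\Delta_0=\det A_0 .
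\]
We always assume $\Delta\not\equiv0$, since otherwise every $\la$ is an
eigenvalue. Then $R(\la)=(L-\la)^{-1}$ is compact. We denote by $\la_j$ the
distinct eigenvalues and by $\cP_j$ their Riesz projections, and call $L$
\emph{complete} if its root vectors span a dense subspace. The boundary
conditions are called \emph{degenerate} if $\Delta_0\equiv0$. (Some authors use
this word more broadly.)

Let $P_\pm$ be the projections in $\bC^n$ onto the coordinates with
$\pm\beta_k>0$. The two extreme coefficients of the exponential polynomial
$\Delta_0$ are $\det(CP_\mp+DP_\pm)$. The conditions are \emph{regular} in the
sense of Birkhoff and Langer~\cite{BL} if both are non-zero. For such conditions
the expansion
\begin{equation}\label{eq:exp}
 f\sim\sum_j\cP_jf
\end{equation}
has been studied thoroughly. Riesz basis theorems, with or without parentheses,
are due to Djakov and Mityagin~\cite{DM}, Savchuk and Shkalikov~\cite{SS}, and
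Lunyov and Malamud~\cite{LM16} for $n=2$. For general $n$ see~\cite{LM21}
and~\cite{Sh}.

For non-regular conditions the theory has dealt mainly with completeness.
Malamud and Oridoroga~\cite{MO} found that $L$ can then be complete for suitable
$Q$, even if $\Delta_0\equiv0$. Further sufficient conditions were obtained
in~\cite{LM14,LM15,LM23,Mak}. Completeness, however, does not say that $f$ can
be recovered from the series~\eqref{eq:exp}. There are two classical ways to
formulate that property.

A \emph{summation method} is a sequence of finite sums
$T_N=\sum_jp_{N,j}(L)\cP_j$, where $p_{N,j}$ are polynomials, such that
$T_Nf\to f$ for every $f\in\fH$. For simple eigenvalues this just means that the
terms of~\eqref{eq:exp} are multiplied by numerical weights. Next, call a closed
subspace \emph{invariant} if it is invariant under the resolvent. The operator
\emph{admits spectral synthesis} if every invariant subspace is the closed span
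of the root vectors it contains. For simple spectrum this is the hereditary
completeness of the eigenvectors (Markus~\cite{Mar70}).

Completeness does not imply synthesis. Baranov, Belov and Borichev~\cite{BBB}
showed this for systems of exponentials, and Baranov and Yakubovich~\cite{BY}
for rank one perturbations of self-adjoint operators. For Dirac type operators
the closest earlier result is that of Lunyov and Malamud~\cite{LM14}: a complete
\emph{dissipative} operator admits spectral synthesis.

Our main result covers all two-point boundary conditions. Write $L^{(k)}$ for
the direct sum of $k$ copies of $L$.

\begin{theorem}\label{th:main}
Let $Q\in L^p$ for some $p>1$. The following statements are equivalent:

\textbf{(i)} $L$ is complete and $\Delta_0\not\equiv0$;

\textbf{(ii)} $L$ has a summation method;

\textbf{(iii)} $L^{(k)}$ admits spectral synthesis for every $k\ge1$;

\textbf{(iv)} $L^{(2n)}$ admits spectral synthesis.

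\noindent The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for every
$Q\in L^1$. The implication (iii)$\Rightarrow$(i) fails for some $Q\in L^1$.
\end{theorem}

Regularity requires both extreme coefficients of $\Delta_0$ to be non-zero, and
dissipativity forces one of them to be non-zero. By Theorem~\ref{th:main},
\emph{any one non-zero coefficient suffices} for a complete operator. If all
coefficients vanish, no potential in $L^p$ makes the expansions summable. This
includes the Riesz and Abel--Lidskii methods, with any grouping of terms
(Theorem~\ref{th:rank}).

For $2\times2$ systems the obstruction appears already for one copy of $L$.

\begin{theorem}\label{th:two}
Let $\ell=1$, let $B=\diag(b_1,b_2)$ be constant with $b_1<0<b_2$, and let
$Q\in C^\infty[0,1]$. Suppose that for some $m$ and all large $t>0$
\begin{equation}\label{eq:low}
 |\Delta(it)|\ge t^{-m}e^{-b_1t},\qquad|\Delta(-it)|\ge t^{-m}e^{b_2t}.
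\end{equation}
Then $L$ admits spectral synthesis if and only if $\Delta_0\not\equiv0$.
Moreover, if $\Delta(t)=O(|t|^{-k})$ on $\bR$ for an integer $k\ge1$, then in
some invariant subspace the closed span of the root vectors has codimension at
least $k$.
\end{theorem}

Condition~\eqref{eq:low} implies that $L$ is complete~\cite[Theorem~2.3]{LM14}.
Explicit conditions on $Q$ that ensure it are given in~\cite{MO,LM15,LM23}. For
instance, a Dirac operator satisfying these hypotheses, with
$y_1(0)=\alpha_1y_2(1)$ and $y_1(1)=\alpha_2y_2(0)$, admits synthesis exactly
when $\alpha_1\ne\alpha_2$. The codimension can be arbitrarily large: take
$\alpha_1=\alpha_2=0$, $Q_{21}=0$ and $Q_{12}=(x-x^2)^{k-1}$.

We know of no earlier example of a complete two-point boundary value problem
without spectral synthesis. The following second order analogue can be checked
by hand.

\begin{example}
Consider $-y''$ on $[-1,1]$ with $y(-1)=y(1)$ and $y'(-1)+y'(1)=2y(1)$. Put
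$s_j=\sin\pi jx$ and $c_j=\cos\pi(j-\frac12)x$, $j\ge1$. The spectrum is simple,
and the eigenfunctions are $c_j$ and $s_j+s_j'$. They are complete, because the
$c_j$ span the even functions and the $s_j$ span the odd ones. The biorthogonal
functions are $c_j+c_j'$ and $s_j$, respectively. Now $\int_{-1}^1e^x(u+u')\,dx=0$
whenever $u(\pm1)=0$. Hence $e^x$ is orthogonal to every term of its own
eigenfunction expansion.
\end{example}

We do not prove that $2n$ can be replaced by $1$ in Theorem~\ref{th:main}(iv)
outside the setting of Theorem~\ref{th:two}.

Section~\ref{sec:pre} contains the estimates of solutions used later. In
Section~\ref{sec:pos} we construct the summation method. Section~\ref{sec:neg}
treats degenerate conditions and completes the proof of Theorem~\ref{th:main}.
Theorem~\ref{th:two} is proved in Section~\ref{sec:two}, and the beam model is
considered in Section~\ref{sec:tim}.

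\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $a\lesssim b$ if $a\le cb$ with a constant depending only on the
problem and on the strip or line under consideration. Put
$\Pi_h=\{|\Im\la|\le h\}$ and $\Gamma y=(y(0),y(\ell))\in\bC^{2n}$. Operators
and boundary forms act on matrix functions column by column.

With $S=P_+-P_-$, let $\cL_*$ be the expression~\eqref{eq:sys} with the
potential $Q_*=-SQ^*S$. Integration by parts gives
\begin{equation}\label{eq:green}
 (\cL y,z)-(y,\cL_*z)=[y,z]:=-i\langle Sy(x),z(x)\rangle\big|_0^\ell ,
\end{equation}
and $L^*=L_{U_*}(Q_*)$ for a suitable form $U_*$; see~\cite[Lemma~8.1]{LM21}.
Thus all our lemmas apply to $L^*$ as well. Define
\[
 (V(\la)f)(x)=\Phi(x,\la)\int_0^x\Phi(t,\la)^{-1}iB(t)f(t)\,dt,\qquad
 \hat f(\la)=\int_0^\ell\Phi(t,\la)^{-1}iB(t)f(t)\,dt .
\]
Here $V$ is the resolvent of the Cauchy problem, and $V_0$ denotes it for $Q=0$.
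Then
\begin{equation}\label{eq:res}
 R(\la)f=V(\la)f-E(\la)D\Phi(\ell,\la)\hat f(\la),\qquad
 E(\la):=\Phi(\cdot,\la)A(\la)^{-1}.
\end{equation}
For $g\in\fH$ define the row $\check g(\la)$ by
$\check g(\la)c=(\Phi(\cdot,\la)c,g)$, $c\in\bC^n$.

An exponential polynomial is a finite sum $\sum c_je^{i\sigma_j\la}$ with real
$\sigma_j$. We use the following standard facts about such a function
$d\not\equiv0$. For large $|\Im\la|$ it is comparable to its dominant term. The
number of its zeros with $|\Re\la-t|\le1$ is bounded in $t$. Finally, there is
$\kappa\ge1$ such that
\begin{equation}\label{eq:ep}
 |d(\la)|\gtrsim\min\{1,\dist(\la,d^{-1}(0))\}^\kappa,\qquad\la\in\Pi_h .
\end{equation}
The last two facts hold because the real translates of $d$ lie in a compact
family of non-zero entire functions.

\subsection{Estimates in strips}

Put $\eps(\la)=\max_x\|\Phi(x,\la)-\Phi_0(x,\la)\|$. For $m\in\bZ$ let $\eps_m$
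be the maximum of $\eps$ over the cell $\{\la\in\Pi_h:|\Re\la-m|\le1\}$.

\begin{lemma}\label{lem:strip}
\textbf{(i)} The matrices $\Phi^{\pm1}$ are bounded on $[0,\ell]\times\Pi_h$,
and $\eps_m\to0$ as $|m|\to\infty$. If $Q\in L^p$, $p>1$, then there is
$\delta>0$ such that
\begin{equation}\label{eq:eps}
 \sum_{|m|\le N}\eps_m\lesssim N^{1-\delta},\qquad N\ge1.
\end{equation}

\textbf{(ii)} On every horizontal line $\Lambda$,
\[
 \|\hat f\|_{L^2(\Lambda)}\lesssim\|f\|,\qquad
 \|\check g\|_{L^2(\Lambda)}\lesssim\|g\|,\qquad
 \bigl\|((V-V_0)f,g)\bigr\|_{L^1(\Lambda)}\lesssim\|f\|\,\|g\| .
\]
\end{lemma}

\begin{proof}
\textbf{(i)} The matrix $Z=\Phi_0^{-1}\Phi$ satisfies $Z'=-Q_\la Z$, where
$Q_\la=\Phi_0^{-1}Q\Phi_0$ and $\|Q_\la(x)\|\lesssim\|Q(x)\|$. Gronwall's lemma
bounds $Z^{\pm1}$. With $K(x,\la)=\int_0^xQ_\la$ we have
$Z-I=-KZ-\int_0^xKQ_\la Z$, so $\eps(\la)\lesssim\max_x\|K(x,\la)\|$.

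By~\eqref{eq:norm}, the bi-Lipschitz substitution $s=\rho_k(t)-\rho_j(t)$ turns
each non-zero entry $K_{jk}(x,\cdot)$ into the Fourier transform of a compactly
supported function in the same class $L^p$ as $Q$. Since $K$ is equicontinuous
in $x$, the Riemann--Lebesgue lemma gives $\eps_m\to0$.

For~\eqref{eq:eps} we may take $p\le2$. Put $q=p/(p-1)$. By the
Hausdorff--Young inequality, $\|K(x,\cdot)\|^q$ is integrable over $\Pi_{h+1}$,
uniformly in $x$. By subharmonicity, the maxima of $\|K(x,\cdot)\|$ over the
cells have uniformly bounded $\ell^q$-norm. Also, $K$ is H\"older continuous of
order $1/q$ in $x$. Using $J$ equally spaced values of $x$, we get
\[
 \sum_{|m|\le N}\eps_m\lesssim JN^{1-1/q}+NJ^{-1/q}.
\]
It remains to take $J=\lceil N^{1/(2q)}\rceil$.

\textbf{(ii)} For an interval $\mathcal I\subset[0,\ell]$ put
$F_{\mathcal I}(\la)=|\int_{\mathcal I}\Phi_0^{-1}Bf|$ and
$G_{\mathcal I}(\la)=|\int_{\mathcal I}\Phi_0^*|B|g|$. Plancherel's theorem gives
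$\|F_{\mathcal I}\|_{L^2(\Lambda)}\lesssim\|f\|$ and
$\|G_{\mathcal I}\|_{L^2(\Lambda)}\lesssim\|g\|$, uniformly in $\mathcal I$. Since
$Z^{-1}=I+\int_0^xZ^{-1}Q_\la$ and $Z=I-\int_0^xQ_\la Z$,
\[
 |\hat f|\lesssim F_{[0,\ell]}+\int_0^\ell\|Q(s)\|F_{[s,\ell]}\,ds,\qquad
 |\check g|\lesssim G_{[0,\ell]}+\int_0^\ell\|Q(s)\|G_{[s,\ell]}\,ds .
\]
This proves the first two bounds. Expanding $Z(x)Z(t)^{-1}$ in its Neumann
series, we obtain, with a constant $c$,
\[
 |((V-V_0)f,g)|\le\sum_{m\ge1}c^m\int_{0<t_1<\dots<t_m<\ell}
 \|Q(t_1)\|\cdots\|Q(t_m)\|\,F_{[0,t_1]}G_{[t_m,\ell]}\,dt_1\cdots dt_m .
\]
The $L^1(\Lambda)$-norm of the $m$-th term is
$\lesssim\|f\|\|g\|(c\|Q\|_{L^1})^m/m!$, which proves the third bound.
\end{proof}

\subsection{Estimates in half-planes}

Introduce the auxiliary forms $U_\pm y=P_\pm y(0)+P_\mp y(\ell)$. Let $R_\pm$ be
the resolvent of $L_{U_\pm}(Q)$ and put $Y_\pm=\Phi(U_\pm\Phi)^{-1}$. For $Q=0$
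we write $R^0_\pm$ and $Y^0_\pm$. These are entire in $\la$. In the half-plane
$\pm\Im\la\ge0$ the entries of $Y_\pm^0$ are bounded by $1$ and tend weakly to
zero in $L^2$ as $\la\to\infty$. The next lemma is a version of the classical
Birkhoff asymptotics.

\begin{lemma}\label{lem:half}
For large $h$, the functions $Y_\pm(\cdot,\la)\in C[0,\ell]$ and
$R_\pm(\la):\fH\to C[0,\ell]$ are holomorphic and bounded in $\pm\Im\la\ge h$.
In this half-plane $\|Y_\pm-Y_\pm^0\|_\infty\to0$ as $\la\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the solution operator of $y'-i\la By=\varphi$, $U_\pm y=0$.
Its kernel is diagonal. The entry $g_k(x,t)$ equals, up to sign,
$e^{i\la(\rho_k(x)-\rho_k(t))}$ on one side of the line $x=t$ and vanishes on
the other, and $|g_k|\le1$. We claim that
\[
 \int_0^\ell g_j(x,t)Q_{jk}(t)g_k(t,s)\,dt\to0,\qquad\la\to\infty,\quad\pm\Im\la\ge0,
\]
uniformly in $x,s$. To see this, approximate $Q_{jk}/(\beta_k-\beta_j)$ in $L^1$
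by smooth functions and integrate by parts. Therefore $(\mathcal GQ)^2\to0$ in
operator norm on $C[0,\ell]$, and $\mathcal GQY_\pm^0\to0$ uniformly. So
$(I+\mathcal GQ)^{-1}$ is bounded for large $|\la|$. The lemma follows from
$Y_\pm=(I+\mathcal GQ)^{-1}Y_\pm^0$ and $R_\pm=(I+\mathcal GQ)^{-1}\mathcal G\,iB$.
\end{proof}

\begin{lemma}\label{lem:planch}
The norms $\|f\|$ and $\|\hat f\|_{L^2(\bR)}$ on $\fH$ are equivalent.
\end{lemma}

\begin{proof}
Let $\mathcal R(\la)$ equal $V(\la)$ in $\Pi_h$ and $R_\pm(\la)$ for
$\pm\Im\la>h$. This operator function is bounded. Suppose that $f,g$ are
absolutely continuous, $\Gamma f=\Gamma g=0$, and $\cL f,\cL_*g\in\fH$. Such $f$
are dense, since they include $\Phi(\cdot,0)C_0^\infty$, and likewise for $g$.
We have $\mathcal Rf=(\mathcal R\cL f-f)/\la$ and, in the same way,
$\mathcal R^*g=O(1/\la)$. Hence $(\mathcal Rf,g)=-(f,g)/\la+O(\la^{-2})$.
Integrate over large circles and apply Cauchy's theorem in each of the three
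regions. By~\eqref{eq:res} for the forms $U_\pm$,
\[
 2\pi|(f,g)|\le\sum_\pm\int_{\bR\pm ih}|((R_\pm-V)f,g)|\,|d\la|
 \lesssim\sum_\pm\int_{\bR\pm ih}|\hat f|\,|\check g|\,|d\la| .
\]
The exponential type of $\hat f$ is bounded independently of $f$, so
$\|\hat f\|_{L^2(\bR\pm ih)}\lesssim\|\hat f\|_{L^2(\bR)}$ by the Paley--Wiener
theorem. Lemma~\ref{lem:strip}(ii) now gives both inequalities.
\end{proof}

\section{Non-degenerate boundary conditions}\label{sec:pos}

Let $\Lambda$ be a horizontal line without eigenvalues, and let $\Omega_+$ and
$\Omega_-$ be the half-planes above and below it. Apply~\eqref{eq:res} and
Lemma~\ref{lem:strip}(ii) to $L$ and to $L_{U_\pm}(0)$. This gives
\begin{equation}\label{eq:L1}
 \int_\Lambda\frac{|((R(\la)-R^0_\pm(\la))f,g)|}{1+\|A(\la)^{-1}\|}\,|d\la|
 \lesssim\|f\|\,\|g\| .
\end{equation}
Moreover, $(R^0_\pm f,g)\in H^2(\Omega_\pm)$. Indeed, by the form of the kernels
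$g_k$, it is the Fourier transform of a bounded function with compact support in
$\pm[0,\infty)$.

Now let $\Delta_0\not\equiv0$. Choose $\Lambda$ so high that
$\inf_\Lambda|\Delta_0|>0$. By Lemma~\ref{lem:strip}(i), $A^{-1}$ is bounded on
$\Lambda$. The function $\Delta$ has exponential type and is bounded on
$\Lambda$, so its zeros in $\Omega_\pm$ satisfy the Blaschke condition. In each
of $\Omega_\pm$ let $w_N$ be the tail of the corresponding Blaschke product,
formed by the zeros of modulus greater than $N$, with multiplicities. Then
$|w_N|\le1$ and $w_N\to1$ locally uniformly off $\Lambda$. Let $\cE$ be the
linear span of the root vectors.

\begin{theorem}\label{th:sum}
Let $Q\in L^1$ and $\Delta_0\not\equiv0$. Then
\begin{equation}\label{eq:sum}
 f=\lim_{N\to\infty}\sum_{|\la_j|\le N}w_N(L)\cP_jf
 \qquad\text{for every }f\in\overline\cE .
\end{equation}
\end{theorem}

\begin{proof}
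For $w$ holomorphic off $\Lambda$, the operator $w(L)$ is defined on each root
subspace, and hence on $\cE$. We show that
\begin{equation}\label{eq:calc}
 \|w(L)f\|\lesssim\sup|w|\cdot\|f\|,\qquad f\in\cE .
\end{equation}
First let $w\in H^\infty\cap H^2(\Omega_+)$ and $w=0$ in $\Omega_-$. For
$f\in\cE$ the function $(R(\la)f,g)$ is rational and vanishes at infinity. The
product of two functions in $H^2(\Omega_+)$ has zero integral over $\Lambda$.
Therefore
\[
 (w(L)f,g)=-\frac1{2\pi i}\int_\Lambda w\,(Rf,g)\,d\la
 =-\frac1{2\pi i}\int_\Lambda w\,((R-R_+^0)f,g)\,d\la ,
\]
and~\eqref{eq:L1} gives~\eqref{eq:calc}. If $\Lambda=\bR+ih$, the assumption
$w\in H^2$ is removed by multiplying $w$ by $it/(\la-ih+it)$ and letting
$t\to+\infty$. The half-plane $\Omega_-$ is treated in the same way with $R_-^0$.

By~\eqref{eq:res}, $w_NR$ has no poles of modulus greater than $N$. So the
finite sum in~\eqref{eq:sum} agrees with $w_N(L)$ on $\cE$. These sums converge
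to the identity on $\cE$, and by~\eqref{eq:calc} they are uniformly bounded on
$\overline\cE$.
\end{proof}

\begin{remark}
Summation by tails of Blaschke products is classical for model
operators~\cite{Nik}. Belov and Lyubarskii~\cite{BeL} used it for non-harmonic
Fourier series. Estimate~\eqref{eq:L1} is in the spirit of Kato's smooth
perturbations~\cite{Kato}. It takes the place of the dissipativity assumed
in~\cite{LM14}.
\end{remark}

\section{Degenerate boundary conditions}\label{sec:neg}

Let $\cA$ be the algebra of bounded operators commuting with the resolvent of
$L$. Each $X\in\cA$ preserves $\dom L$ and commutes with $L$, and $X^*$ does the
same for $L^*$. The weak$^*$ continuous functionals on $\cA$ form a Banach space
$\cA_*$ in the dual norm. They are the functionals
\begin{equation}\label{eq:wk}
 X\mapsto\sum_j(Xf_j,g_j),\qquad\sum_j\bigl(\|f_j\|^2+\|g_j\|^2\bigr)<\infty .
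\end{equation}
When $\Delta_0\equiv0$, we shall attach a scalar symbol to each $X\in\cA$ and
show that its value at infinity is a functional in $\cA_*$. This value separates
the identity from all finite sums of spectral terms.

\subsection{Operators commuting with $L$}

Fix a real point $\mu_0$ in the resolvent set. For a solution $y$ of
$\cL y=\la y$ put
\begin{equation}\label{eq:circ}
 y^\circ=y-E(\mu_0)Uy=(\la-\mu_0)R(\mu_0)y\in\dom L .
\end{equation}
Write $\nu=\nu(\la)=\log(2+|\la|)$.

\begin{lemma}\label{lem:log}
Let $X\in\cA$, $\|X\|\le1$, $\la\in\Pi_h$ and $\cL y=\la y$. Then $w=Xy^\circ$
satisfies
\[
 \|w\|_\infty\lesssim\nu\,|y(0)|,\qquad
 |w(\ell)-\Phi(\ell,\la)w(0)|\lesssim\nu\,|Uy| .
\]
\end{lemma}

\begin{proof}
For $v\in\dom L$ we have $(\Phi^{-1}v)'=\Phi^{-1}iB(L-\la)v$. Apply the
elementary inequality
$\|\varphi\|_\infty\le t^{-1/2}\|\varphi\|_2+t^{1/2}\|\varphi'\|_2$ to
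$\varphi=\Phi^{-1}Xv$. Since $X$ commutes with $L$, we get
\begin{equation}\label{eq:sob}
 \|Xv\|_\infty\lesssim t^{-1/2}\|v\|+t^{1/2}\|(L-\la)v\|,\qquad0<t\le\ell .
\end{equation}
Put $t_j=2^{-j}\ell$, $\chi_0=1$, and
$\chi_j(x)=\max\{0,1-\dist(x,\{0,\ell\})/t_j\}$ for $j\ge1$. Let
$J=\lceil\log_2(2+|\la|)\rceil$ and $e=E(\mu_0)Uy$. Then
\[
 y^\circ=\chi_Jy^\circ+\sum_{j<J}(\chi_j-\chi_{j+1})y-\sum_{j<J}(\chi_j-\chi_{j+1})e ,
\]
and each term $v$ on the right lies in $\dom L$. We claim that
$\|Xv\|_\infty\lesssim|y(0)|$ for each of them. Note that $y$ and $e$ are
bounded by a multiple of $|y(0)|$. For the terms of the first sum
use~\eqref{eq:sob} with $t=t_j$. For the second sum do the same with $\mu_0$ in
place of $\la$. For the remaining term use $t=t_J$ and
\[
 (L-\la)(\chi_Jy^\circ)=-iB^{-1}\chi_J'y^\circ+(\la-\mu_0)\chi_Je .
\]
There are $2J+1$ terms, so the first estimate follows.

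Now let $\cL_*z=\bar\la z$ and $z^\circ=(\bar\la-\mu_0)R(\mu_0)^*z$.
By~\eqref{eq:green},
\[
 [w,z]=((L-\la)w,z)=(\la-\mu_0)(Xe,z)
 =\bigl(e,(L^*-\mu_0)X^*z^\circ\bigr)=-[e,X^*z^\circ].
\]
The first estimate, applied to $L^*$, gives
$|[w,z]|\lesssim\nu|Uy|\,|z(\ell)|$. On the other hand $[\Phi w(0),z]=0$, so
$[w,z]=-i\langle S(w(\ell)-\Phi(\ell,\la)w(0)),z(\ell)\rangle$. Since $z(\ell)$
is arbitrary, the second estimate follows.
\end{proof}

\subsection{The value at infinity}

\begin{proposition}\label{prop:tau}
Let $\Delta_0\equiv0$ and $Q\in L^p$, $p>1$. There is $\tau\in\cA_*$ such that
$\tau(I)=1$, and $\tau(X)=0$ for all $X\in\cA$ with $\ran X\subset\dom L$.
\end{proposition}

\begin{proof}
\textbf{(i)} \emph{A basis of $\ker A_0$.} Let $n-r$ be the maximal rank of
$A_0(\la)$, so that $r\ge1$. Let $d_1\not\equiv0$ be a minor of order $n-r$.
Cramer's rule gives an $n\times r$ matrix $u(\la)$ of exponential polynomials
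whose columns form a basis of $\ker A_0(\la)$ when $d_1(\la)\ne0$.

Consider the $r\times r$ minors of the $2n\times r$ matrix $\Gamma\Phi_0u$.
Choose a constant $r\times2n$ matrix $\Theta$ such that
$d_2=\det(\Theta\Gamma\Phi_0u)$ contains both the largest and the smallest
exponent occurring in these minors. This is possible because, by the
Cauchy--Binet formula, the two coefficients in question are non-zero polynomials
in $\Theta$. Put $v=u(\Theta\Gamma\Phi_0u)^{-1}$ and $d=d_1d_2$. Then
\begin{equation}\label{eq:v}
 A_0v=0,\qquad\Theta\Gamma\Phi_0v=I_r .
\end{equation}
By Cramer's rule, each entry of $\Gamma\Phi_0v$ is a linear combination of the
above minors divided by $d_2$. Fix $h$ so large that Lemma~\ref{lem:half}
applies, the zeros of $d$ lie in $\Pi_{h-1}$, and $\Gamma\Phi_0v$ is bounded for
$|\Im\la|\ge h$. In $\Pi_h$ we have $\|v\|\lesssim1/|d_2|$.

\textbf{(ii)} \emph{The symbol.} Define $n\times r$ matrix solutions
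of~\eqref{eq:sys} by
\[
 y_0=\Phi v\quad\text{in }\Pi_h,\qquad
 y_\pm=Y_\pm U_\pm(\Phi_0v)\quad\text{for }\pm\Im\la\ge h,
\]
and functionals on $\cA$ by
\[
 a_\iota(\la)(X)=\tr\bigl(\Theta\Gamma Xy_\iota^\circ\bigr),\qquad\iota\in\{0,+,-\}.
\]
By~\eqref{eq:circ}, $\Gamma Xy^\circ=(\la-\mu_0)\Gamma R(\mu_0)Xy$, and
$\Gamma R(\mu_0)$ is bounded. Hence $a_\pm$ are holomorphic $\cA_*$-valued
functions, and $a_0$ is meromorphic with poles among the zeros of $d$. On the
line $\Im\la=\pm h$ we have $y_\pm-y_0=Y_\pm U_\pm((\Phi_0-\Phi)v)=O(\eps)$. So
Lemma~\ref{lem:log} gives
\begin{equation}\label{eq:jump}
 \|a_\pm(\la)-a_0(\la)\|\lesssim\nu(\la)\eps(\la),\qquad\Im\la=\pm h .
\end{equation}

\textbf{(iii)} \emph{A bound near the poles.} We claim that
\begin{equation}\label{eq:pole}
 \|a_0(\la)\|\lesssim\nu(\la)\Bigl(1+\frac{\eps(\la)}{|d(\la)|}\Bigr),\qquad\la\in\Pi_h .
\end{equation}
Let $\|X\|\le1$ and $d(\la)\ne0$. Let the columns of the matrix $c$ be an
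orthonormal basis of $\ker A_0(\la)$, and put $w=X(\Phi c)^\circ$. Since
$v=cc^*v$,
\[
 a_0(\la)(X)=\tr(\Theta\Gamma w\,c^*v)=\tr(c^*v\,\Theta\Gamma w).
\]
We have $U\Phi c=O(\eps)$. Lemma~\ref{lem:log} therefore gives $w(0)=O(\nu)$ and
$\Gamma w=\Gamma\Phi_0w(0)+O(\nu\eps)$. As $Uw=0$, it follows that
$A_0w(0)=O(\nu\eps)$. The smallest non-zero singular value of $A_0$ is
$\gtrsim|d_1|$. Thus $w(0)=cc^*w(0)+O(\nu\eps/|d_1|)$, and
\[
 \Gamma w=\Gamma\Phi_0\,cc^*w(0)+O(\nu\eps/|d_1|).
\]
By~\eqref{eq:v}, the matrix $v\Theta\Gamma\Phi_0$ is the identity on $\ker A_0$.
Hence $v\Theta\Gamma w=cc^*w(0)+O(\nu\eps/|d|)$, which proves~\eqref{eq:pole}.

\textbf{(iv)} \emph{Passage to infinity.} For large $j$ choose
$t_j\in[2^j,2^j+1]$ so that the lines $\Re\la=\pm t_j$ stay at a fixed positive
distance from the zeros of $d$. Let $\Sigma_j$ be the boundary of the square
$|\Re\la|,|\Im\la|\le t_j$. Let $a$ and $y$ stand for $a_\iota$ and $y_\iota$ in
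the respective regions, and put
\[
 \tau_j=\frac1{2\pi ir}\oint_{\Sigma_j}a(\la)\,\frac{d\la}{\la}\in\cA_* .
\]
By Cauchy's theorem, $\tau_{j+1}-\tau_j$ is the sum of two parts. The first is
the integral of the jumps over the segments of $\Im\la=\pm h$ between the two
contours. By~\eqref{eq:jump} and~\eqref{eq:eps}, its norm is
$\lesssim j2^{-\delta j}$.

The second part comes from the poles between the contours. We compute it by
integrating over the boundary of the union of the discs of radius
$\varrho=2^{-\delta j/(2\kappa)}$ centred at the zeros of $d$ in that region.
This boundary has length $O(\varrho)$ in each cell, and on it
$|d|\gtrsim\varrho^\kappa$ by~\eqref{eq:ep}. By~\eqref{eq:pole}
and~\eqref{eq:eps}, the norm of this part is
\[
 \lesssim j2^{-j}\sum_{|m|\le2^{j+2}}\varrho\,(1+\eps_m\varrho^{-\kappa})
 \lesssim j\bigl(\varrho+2^{-\delta j/2}\bigr).
\]
Both bounds are summable in $j$. So $\tau_j$ converges in $\cA_*$ to some $\tau$.

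\textbf{(v)} \emph{The values of $\tau$.} Let $\la\to\infty$ along the contours.
There $\Gamma\Phi_0v$ is bounded and $\Phi_0v=Y^0_\pm U_\pm(\Phi_0v)$. Hence
$\Phi_0v\to0$ weakly, and $y-\Phi_0v\to0$ uniformly by Lemmas~\ref{lem:strip}
and~\ref{lem:half}. Since $U\Phi_0v=0$, also $y^\circ-\Phi_0v\to0$ uniformly.
By~\eqref{eq:v}, $a(\la)(I)\to r$, so $\tau(I)=1$. If $\ran X\subset\dom L$,
then $\Gamma X$ is bounded by the closed graph theorem. In this case
$a(\la)(X)\to0$, so $\tau(X)=0$.
\end{proof}

\subsection{Reduction to $2n$ vectors}

The sum~\eqref{eq:wk} representing $\tau$ may be infinite. We shorten it by
reflecting zeros in the real axis, as in the Fej\'er--Riesz factorization. A
reduction to four terms in scalar model spaces appears in~\cite{BBK}.

\begin{theorem}\label{th:rank}
Let $\Delta_0\equiv0$ and $Q\in L^p$, $p>1$. There are $f_j,g_j\in\fH$,
$1\le j\le2n$, such that
\[
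 \sum_{j=1}^{2n}(f_j,g_j)=1,\qquad\sum_{j=1}^{2n}(Xf_j,g_j)=0
 \quad\text{for all }X\in\cA\text{ with }\ran X\subset\dom L .
\]
In particular, $\max_j\|f_j-Xf_j\|$ is bounded away from zero over all such $X$.
\end{theorem}

\begin{proof}
For $\xi=(f,g)\in\fH\oplus\fH$ let $\hat\xi=(\hat f,\hat g_*)$, where $\hat g_*$
is the transform of $g$ built from $Q_*$. This is an entire function with values
in $\bC^{2n}$. We give $\fH\oplus\fH$ the norm $\|\hat\xi\|_{L^2(\bR)}$, which is
equivalent to the original one by Lemma~\ref{lem:planch}. Write $\xi\otimes\xi$
for the operator $(\cdot,\xi)\xi$. For a positive trace class operator
$T=\sum\xi_j\otimes\xi_j$, $\xi_j=(f_j,g_j)$, put
\[
 W_T(\la)=\sum_j|\hat\xi_j(\la)|^2,\qquad\tau_T(X)=\sum_j(Xf_j,g_j).
\]
Both have the form $\tr(KT)$ with $K$ bounded, and $K$ has finite rank in the
first case. Also $\tr T=\int_\bR W_T$.

Choose $T_0$ such that $\tau_{T_0}$ is the functional $\tau$ of
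Proposition~\ref{prop:tau}. Consider all $T\ge0$ with $\tau_T=\tau$ on $\cA$ and
$W_T=W_{T_0}$ on $\bR$. This set is compact in the trace norm. Indeed, any
sequence in it has a subsequence converging in the weak operator topology. The
limit has the same function $W$ on $\bR$, hence the same trace. For positive
operators this implies convergence in the trace norm~\cite[Chapter~2]{Sim}. Let
$T$ maximize $W_T(i)$ over this set. It suffices to show that $\rank T\le2n$.

Otherwise there is a unit vector $\eta$ such that
$\xi=(f,g)=T^{1/2}\eta\ne0$ and $\hat\xi(i)=0$. Note that $T\ge\xi\otimes\xi$.
Since $\hat f(i)=0$, the function $u=V(i)f$ vanishes at both endpoints, and
$f=(L-i)u$. Likewise $g=(L^*-i)v$ with $\Gamma v=0$. Put
$\xi'=((L+i)u,(L^*+i)v)$. Integration by parts gives
$\widehat{Lu}=\la\hat u$, and similarly for $v$, so
\[
 \hat\xi'(\la)=\frac{\la+i}{\la-i}\,\hat\xi(\la).
\]
For $X\in\cA$ we have $(XLu,v)=(Xu,L^*v)$. Therefore the quantity
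\[
 \bigl(X(L\pm i)u,(L^*\pm i)v\bigr)=(XLu,L^*v)+(Xu,v)
\]
does not depend on the sign. Thus passing from $\xi$ to $\xi'$ changes neither
$(Xf,g)$ nor $|\hat\xi|$ on $\bR$, and it lowers the order of the zero at $i$.
After finitely many such steps we reach $\xi''$ with $\hat\xi''(i)\ne0$. Then
$T-\xi\otimes\xi+\xi''\otimes\xi''$ lies in our set and has a larger value of
$W(i)$, a contradiction.
\end{proof}

\subsection{Proof of the main criterion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:sum} gives (i)$\Rightarrow$(ii). Each operator $p(L)\cP_j$ is a
contour integral of the resolvent. So, acting in each component, it maps an
invariant subspace $\cM$ of $L^{(k)}$ to root vectors lying in $\cM$. This gives
(ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial.

Assume (iv). Taking the whole space as the invariant subspace, we see that $L$
is complete. Suppose that $\Delta_0\equiv0$, and let $f=(f_j)$ and $g=(g_j)$ be
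the vectors of Theorem~\ref{th:rank}. The closure $\cM$ of
$\{X^{(2n)}f:X\in\cA\}$ is invariant and contains $f$. Since
$\ran\cP_jX\subset\dom L$, the vector $g$ is orthogonal to $\cP_j^{(2n)}\cM$ for
all $j$, that is, to all root vectors in $\cM$. But $(f,g)=1$, which contradicts
(iv). The last assertion of the theorem is the next proposition.
\end{proof}

\begin{proposition}
Let $\ell=1$, $B=\diag(-1,1)$, $Uy=(y_1(0),y_1(1))$, $Q_{21}=0$ and
$Q_{12}(x)=q(x)+q(1-x)$, where $q(x)=x^{-1}(2-\log x)^{-2}$. Then $Q\in L^1$ and
$\Delta_0\equiv0$, but every $L^{(k)}$ admits spectral synthesis.
\end{proposition}

\begin{proof}
The function $q$ decreases and $\int_0^tq=(2-\log t)^{-1}$. Split off intervals
of length $1/|\la|$ at both endpoints and integrate by parts on the rest. This
gives
\[
 -e^{i\la}\Delta(\la)=\int_0^1Q_{12}(x)e^{2i\la x}dx
 =\frac{1+e^{2i\la}+o(1)}{\log|\la|},\qquad\la\to\infty,\quad\Im\la\ge0 .
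\]
Here $\Delta$ is even and $\det U_\pm\Phi=e^{\mp i\la}$. So for large $h$ we
have $(UY_\pm)^{-1}=O(\log|\la|)$ in $\pm\Im\la\ge h$. By Lemma~\ref{lem:half},
the same bound holds for $A^{-1}=Y_\pm(0)(UY_\pm)^{-1}$ and for
$R=R_\pm-Y_\pm(UY_\pm)^{-1}UR_\pm$.

Let $f\in\fH^k$ lie in an invariant subspace and be orthogonal to all root
vectors in it. We must show that $f=0$. Below all operators act componentwise.
The function $(R(\la)f,f)$ is entire, and by~\eqref{eq:res} it has exponential
type. By the Phragm\'en--Lindel\"of and Liouville theorems it is a constant $c$.
Put $m=(R^0_+f,f)\in H^2(\Omega_+)$, where $\Lambda=\bR+ih$. By~\eqref{eq:L1},
$(c-m)/\log\la\in L^1(\Lambda)$. Hence $c=0$ and $m/\log\la\in H^1(\Omega_+)$.
Functions in $H^1$ are integrable on vertical rays, so
$\int^\infty|m(it)|\,dt/\log t<\infty$. On the other hand,~\eqref{eq:green}
gives $\|R_+^0(it)\|\le1/t$, and so $it\,m(it)\to-\|f\|^2$. Therefore $f=0$.
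\end{proof}

\section{Spectral synthesis for $2\times2$ systems}\label{sec:two}

Assume the hypotheses of Theorem~\ref{th:two}. If $\Delta_0\not\equiv0$, then
completeness and Theorem~\ref{th:main} give synthesis, and $\Delta$ does not
tend to zero on $\bR$. So from now on $\Delta_0\equiv0$.

\subsection{The boundary conditions and the determinant}

Let $J_{jk}$ be the minor of $(C\ D)$ formed by the columns $j$ and $k$. Then
\[
 \Delta_0=J_{12}+J_{34}e^{i(b_1+b_2)\la}+J_{32}e^{ib_1\la}+J_{14}e^{ib_2\la}.
\]
So $J_{32}=J_{14}=0$ and $J_{12}=-J_{34}$, and the Pl\"ucker relation reads
$J_{13}J_{24}=-J_{12}^2$. Since the rank is $2$, one of $J_{13},J_{24}$ is
non-zero. The substitution $(y_1,y_2)(x)\mapsto(y_2,y_1)(1-x)$ preserves our
hypotheses and interchanges these two cases. We may therefore solve the
conditions for $y_1(0)$ and $y_1(1)$. Degeneracy then means that
\[
 Uy=\bigl(y_1(0)-\alpha y_2(1),\ y_1(1)-\alpha y_2(0)\bigr),\qquad\alpha(b_1+b_2)=0 .
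\]
Put $U'y=(y_2(0),y_2(1))$ and $\Phi(1,\la)=(\varphi_{jk})$. Using
$\det\Phi(1,\la)=e^{i(b_1+b_2)\la}$, one finds
$\Delta=\varphi_{12}+\alpha^2\varphi_{21}$ and
\begin{equation}\label{eq:M}
 M:=U'E=\frac{N}{\Delta},\qquad
 N=\begin{pmatrix}-\varphi_{11}&1-\alpha\varphi_{21}\\
 -e^{i(b_1+b_2)\la}-\alpha\varphi_{21}&\varphi_{22}\end{pmatrix},\qquad
 \det N=-\varphi_{21}\Delta .
\end{equation}

We use the classical expansion for smooth potentials (see~\cite[\S1.4]{March}
and~\cite[Section~3]{LM23}). For every $J$, as $\la\to\infty$ in $\bC$,
\begin{equation}\label{eq:birk}
 \Phi(1,\la)=\sum_{s=1}^2e^{ib_s\la}\Bigl(\sum_{j<J}\Phi_{sj}\la^{-j}+O(\la^{-J})\Bigr),
\end{equation}
with constant matrices $\Phi_{sj}$, where $\Phi_{10}=\diag(1,0)$ and
$\Phi_{20}=\diag(0,1)$. By~\eqref{eq:low}, neither of the two resulting series
for $\Delta$ vanishes identically. Hence
\begin{equation}\label{eq:two}
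 \Delta(\la)=\sum_{s=1}^2c_s\la^{-k_s}e^{ib_s\la}\bigl(1+O(1/\la)\bigr),
 \qquad c_s\ne0,\quad k_s\ge1 .
\end{equation}
The number $k=\min\{k_1,k_2\}$ is the largest integer with
$\Delta(t)=O(|t|^{-k})$ on $\bR$. It suffices to prove the codimension bound for
this $k$.

\subsection{Splitting of the determinant}

\begin{lemma}\label{lem:split}
All but finitely many zeros of $\Delta$ are simple. There are entire functions
$F_0,G$ such that $\Delta=F_0G$, the function $F_0$ has infinitely many zeros,
and
\[
 |F_0(\la)|\lesssim\max\{1,|e^{ib_1\la}|\},\qquad
 |G(\la)|\lesssim(1+|\la|)^{-k}\max\{1,|e^{ib_2\la}|\}.
\]
\end{lemma}

\begin{proof}
\textbf{(i)} Put $\sigma=b_2-b_1$. By~\eqref{eq:two} and Rouch\'e's theorem, the
zeros of $\Delta$, counted with multiplicity, can be numbered so that
\[
 z_m=\frac{2\pi m+i(k_1-k_2)\log|m|}{\sigma}+\gamma_\pm
 +O\Bigl(\frac{\log|m|}{|m|}\Bigr),\qquad m\to\pm\infty .
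\]
In particular, the large zeros are simple. The first differences of $(z_m)$ are
bounded, and the second differences $\nabla^2z_m=z_{m+1}-2z_m+z_{m-1}$ belong to
$\ell^2$.

\textbf{(ii)} Let $\vartheta=-b_1/\sigma\in(0,1)$. Choose $x_m\in(0,1)$, equal
to $\vartheta$ for all but finitely many $m$, with
$\sum(x_m-\vartheta)=k\vartheta$. We claim that there are $s_m\in\{0,1\}$ and a
bounded sequence $v_m$ such that
\begin{equation}\label{eq:sd}
 s_m-x_m=\nabla^2v_m,\qquad m\in\bZ .
\end{equation}
This is second order sigma-delta quantization~\cite{DD}, and we recall
G\"unt\"urk's construction~\cite{Gun}. Take $J\ge2$ with
$\sup|x_m-\frac12|+\frac{J+1}{2(J-1)}\le1$. In the recursion
\[
 w_m=x_m+\frac{Jw_{m-1}-w_{m-J}}{J-1}-s_m
\]
one can then always choose $s_m\in\{0,1\}$ so as to keep $|w_m|\le\frac12$.
Start with zero data further and further to the left, and pass to a subsequence
to obtain a solution on $\bZ$. The polynomial $J-1-Jt+t^J$ is divisible by
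$(1-t)^2$, which gives~\eqref{eq:sd}.

\textbf{(iii)} Put $e_m(\la)=(\la-z_m)/(\mu_0-z_m)$. All sums and products below
are limits over $|m|\le m_0$ as $m_0\to\infty$. Since $\Delta$ has exponential
type and is bounded on $\bR$, we have
$\Delta={\rm const}\cdot e^{ic\la}\prod e_m$ with real $c$;
see~\cite[Lecture~17]{Lev}. The partial sums of $s_m-\vartheta$ are bounded, so
$\sum s_m/(z_m-\mu_0)$ converges. Hence
\[
 F_0(\la)=e^{i\vartheta(c-b_2)\la}\prod e_m(\la)^{s_m}
 \qquad\text{and}\qquad G=\Delta/F_0
\]
are entire, and $F_0$ has infinitely many zeros.

Outside the discs of a small fixed radius about the points $z_m$, Taylor's
formula gives
\[
 \bigl|\nabla^2\log|\la-z_m|\bigr|\lesssim|\la-z_m|^{-2}+|\nabla^2z_m|\,|\la-z_m|^{-1}.
\]
The sum of the right sides over $m$ is bounded in $\la$. By~\eqref{eq:sd} and
two summations by parts, $\sum(s_m-x_m)\log|e_m|=\sum v_m\nabla^2\log|e_m|$ is
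bounded there too. Since $\vartheta b_2=-(1-\vartheta)b_1$, we obtain, outside
the discs,
\[
 |F_0|\asymp|e^{-ib_2\la}\Delta|^{\vartheta}(1+|\la|)^{k\vartheta},\qquad
 |G|\asymp|e^{-ib_1\la}\Delta|^{1-\vartheta}(1+|\la|)^{-k\vartheta}.
\]
The required bounds follow from~\eqref{eq:two}. The maximum principle extends
them into the discs.
\end{proof}

\subsection{Vectors with prescribed resolvent}

Fix a horizontal line $\Lambda$ without eigenvalues, with half-planes
$\Omega_\pm$.

\begin{lemma}\label{lem:RH}
Let $\psi_\pm\in H^2(\Omega_\pm;\bC^2)$ and $M(\psi_+-\psi_-)\in L^2(\Lambda)$.
There is $f\in\fH$, depending linearly on $\psi_\pm$, such that
\[
 R(\la)f=E(\la)\psi_\pm(\la)+\mathcal Z(\la),\qquad\la\in\Omega_\pm .
\]
Here $\mathcal Z$ is holomorphic off $\Lambda$. As $\la\to\pm i\infty$ along the
imaginary axis, $\la\mathcal Z(\la)\to-f$ in $\fH$ and
$\Gamma\mathcal Z(\la)=o(|\la|^{-1/2})$.
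\end{lemma}

\begin{proof}
Put $\eta=E(\psi_+-\psi_-)$ on $\Lambda$. Both $U\eta$ and $U'\eta$ are in
$L^2(\Lambda)$. So $\Gamma\eta\in L^2(\Lambda)$, and
$\eta(\mu)=\Phi(\cdot,\mu)c(\mu)$ with $c\in L^2(\Lambda)$. By duality, the
bound for $\check g$ in Lemma~\ref{lem:strip}(ii) shows that
$c\mapsto\int_\Lambda\Phi(\cdot,\mu)c(\mu)\,d\mu$ is bounded from $L^2(\Lambda)$
to $\fH$. Put
\[
 f=-\frac1{2\pi i}\int_\Lambda\eta(\mu)\,d\mu,\qquad
 \mathcal Z(\la)=-\frac1{2\pi i}\int_\Lambda\frac{\eta(\mu)}{\mu-\la}\,d\mu .
\]
The second integral converges uniformly in $x$. Truncating both integrals and
passing to the limit gives $(\cL-\la)\mathcal Z=f$. Cauchy's formula gives
$U\mathcal Z=-\psi_\pm$ in $\Omega_\pm$. This proves the formula for $R(\la)f$.
The first limit follows by dominated convergence in $L^2(\Lambda)$. The second
holds because $\Gamma\mathcal Z$ is the Cauchy integral of an $L^2$ function.
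\end{proof}

Define boundary forms $U_*$, $U_*'$ by
$[y,z]=\langle Uy,U_*'z\rangle-\langle U'y,U_*z\rangle$. Then $U_*z=0$ are the
boundary conditions of $L^*$. If $E_*$ is the analogue of $E$ for $L^*$,
then~\eqref{eq:green} gives $U_*'E_*(\bar\la)=M(\la)^*$. Let
$\chi_\pm\in H^2(\Omega_\pm)$ be rows with $(\chi_+-\chi_-)M\in L^2(\Lambda)$.
Lemma~\ref{lem:RH}, applied to $L^*$, gives $g$ with
\begin{equation}\label{eq:g}
 R(\la)^*g=E_*(\bar\la)\chi_\pm(\la)^*+\mathcal Z_*(\bar\la),\qquad\la\in\Omega_\pm .
\end{equation}
By~\eqref{eq:green}, and since $\psi_+(\la)=O(|\la|^{-1/2})$ as
$\la\to+i\infty$,
\[
 (E\psi_+,g)=-[E\psi_+,R^*g]=-\langle\psi_+,U_*'R^*g\rangle=-\chi_+M\psi_++o(1/\la).
\]
Together with Lemma~\ref{lem:RH} this yields
\begin{equation}\label{eq:key}
 \la(R(\la)f,g)+(f,g)=-\la\,(\chi_+M\psi_+)(\la)+o(1),\qquad\la\to+i\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:two}]
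\textbf{(i)} By~\eqref{eq:M} and~\eqref{eq:birk}, in a strip around $\Lambda$
\[
 \omega:=-e^{ib_1\la}\frac{N_{12}}{N_{11}}=1+O(1/\la),\qquad
 \tilde\omega:=e^{-ib_2\la}\frac{N_{21}}{N_{11}}=1+O(1/\la).
\]
Multiply $\log\omega$ by a smooth cutoff on $\Lambda$ which vanishes on a large
bounded interval and equals $1$ near infinity. The result lies in
$W^{1,2}(\Lambda)$, so it is the Fourier transform of an $L^1$ function. Split
that function at the origin and exponentiate. We obtain
$\omega_\pm\in H^\infty(\Omega_\pm)$, tending to $1$ at infinity, with
$\omega_+=\omega\omega_-$ on $\Lambda$ for large $|\la|$. Define
$\tilde\omega_\pm$ in the same way.

\textbf{(ii)} Let $F=F_0/(\la-\zeta)$, where $\zeta$ is a zero of $F_0$. For a
polynomial $p$ of degree less than $k$ put
\begin{align*}
 \psi_+&=-\omega_+e^{-ib_1\la}F\,(1,0)^T,&\psi_-&=\omega_-F\,(0,1)^T,\\
 \chi_+&=\tilde\omega_+\,pG\,(1,0),&\chi_-&=\tilde\omega_-e^{-ib_2\la}pG\,(0,1).
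\end{align*}
By Lemma~\ref{lem:split}, these functions belong to $H^2(\Omega_\pm)$. For large
$|\la|$ on $\Lambda$, the first component of $M(\psi_+-\psi_-)$ vanishes.
By~\eqref{eq:M}, the second one equals
\[
 -\frac{\det N}{N_{11}\Delta}\,\omega_-F=\frac{\varphi_{21}}{N_{11}}\,\omega_-F=O(1/\la).
\]
Thus $M(\psi_+-\psi_-)\in L^2(\Lambda)$, and likewise
$(\chi_+-\chi_-)M\in L^2(\Lambda)$. Let $f$ and $g_p$ be the corresponding
vectors. Note that $g_p$ is linear in $p$. As $\la\to+i\infty$,
\[
 \chi_+M\psi_+=\omega_+\tilde\omega_+e^{-ib_1\la}\varphi_{11}\frac{pFG}{\Delta}
 =(1+o(1))\frac{p(\la)}{\la}.
\]
By~\eqref{eq:key}, for $p\ne0$,
\begin{equation}\label{eq:nonzero}
 \la(R(\la)f,g_p)+(f,g_p)\not\to0,\qquad\la\to+i\infty .
\end{equation}

\textbf{(iii)} All but finitely many eigenvalues are simple zeros of $\Delta$ at
which $F$ or $G$ vanishes. If $F(\la_j)=0$, then $R(\la)f$ has no pole at
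$\la_j$, so $\cP_jf=0$. If $G(\la_j)=0$, then~\eqref{eq:g} gives $\cP_j^*g_p=0$
for all $p$. Subtract from $f$ its components $\cP_jf$ at the finitely many
exceptional eigenvalues. This preserves~\eqref{eq:nonzero}, because
$\la R(\la)u\to-u$ for every root vector $u$.

Let $\cM$ be the smallest invariant subspace containing $f$. For each $j$,
either $\cP_j\cM=\{0\}$ or $\cP_j^*g_p=0$ for all $p$. Hence every $g_p$ is
orthogonal to all root vectors in $\cM$. By~\eqref{eq:nonzero}, $g_p$ is not
orthogonal to $\cM$ when $p\ne0$. So the closed span of these root vectors has
codimension at least $k$ in $\cM$.
\end{proof}

\section{Application to the Timoshenko beam model}\label{sec:tim}

Consider a damped beam governed by
\[
 I_\rho\varphi_{tt}=K(w_x-\varphi)+(EI\varphi_x)_x-p_1\varphi_t,\qquad
 \rho w_{tt}=(K(w_x-\varphi))_x-p_2w_t ,
\]
with $w=\varphi=0$ at $x=0$ and the following feedback conditions at $x=\ell$:
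\[
 EI\varphi_x+\alpha_1\varphi_t+\gamma_1w_t=0,\qquad
 K(w_x-\varphi)+\alpha_2w_t+\gamma_2\varphi_t=0 .
\]
Let $\rho,I_\rho,K,EI$ be measurable and bounded above and below by positive
constants. Let $p_1,p_2\in L^1$, and let $h_1=\sqrt{EI\cdot I_\rho}$ and
$h_2=\sqrt{K\rho}$ be absolutely continuous. The basis theorems
of~\cite[Section~10]{LM21} require $d_{++}d_{--}\ne0$, where
\[
 d_{st}=\bigl(\alpha_1+sh_1(\ell)\bigr)\bigl(\alpha_2+th_2(\ell)\bigr)-\gamma_1\gamma_2,
 \qquad s,t=\pm .
\]
For summability no condition on the feedback is needed.

\begin{theorem}
Suppose that $K/\rho-EI/I_\rho$ has constant sign and is bounded away from zero.
Then, for all $\alpha_1,\alpha_2,\gamma_1,\gamma_2\in\bC$,
formula~\eqref{eq:sum} for the dynamic generator holds in the energy norm for
every state in the closed span of its root vectors. In particular, the generator
admits spectral synthesis whenever it is complete.
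\end{theorem}

\begin{proof}
By~\cite[Proposition~10.1]{LM21}, the generator is similar to a $4\times4$
operator~\eqref{eq:sys}--\eqref{eq:bc} with a summable potential and
$B=\diag(-\beta_1,\beta_1,-\beta_2,\beta_2)$, where $\beta_1=\sqrt{I_\rho/EI}$
and $\beta_2=\sqrt{\rho/K}$. After the normalization~\eqref{eq:norm}, its
unperturbed determinant is
\[
 \Delta_0(\la)=\sum_{s,t=\pm}c_{st}\,d_{st}\,e^{i\la(sb_1+tb_2)},\qquad
 b_j=\int_0^\ell\beta_j,\quad c_{st}\ne0;
\]
see the computation in~\cite[Section~10.3]{LM21}. The four exponents are
distinct, since $b_1\ne b_2$. Moreover,
$d_{++}+d_{--}-d_{+-}-d_{-+}=4h_1(\ell)h_2(\ell)\ne0$. Hence
$\Delta_0\not\equiv0$, and so $\Delta\not\equiv0$ by Lemma~\ref{lem:strip}.
Theorems~\ref{th:sum} and~\ref{th:main} now apply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBB} A.~Baranov, Yu.~Belov, A.~Borichev, Hereditary completeness for
systems of exponentials and reproducing kernels, Adv. Math. 235 (2013), 525--554.

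\bibitem{BBK} A.~Baranov, R.~Bessonov, V.~Kapustin, Symbols of truncated
Toeplitz operators, J. Funct. Anal. 261 (2011), 3437--3456.

\bibitem{BY} A.D.~Baranov, D.V.~Yakubovich, Completeness and spectral synthesis
of nonselfadjoint one-dimensional perturbations of selfadjoint operators, Adv.
Math. 302 (2016), 740--798.

\bibitem{BeL} Yu.~Belov, Yu.~Lyubarskii, On summation of non-harmonic Fourier
series, arXiv:1312.6065.

\bibitem{BL} G.D.~Birkhoff, R.E.~Langer, The boundary problems and developments
associated with a system of ordinary differential equations of the first order,
Proc. Amer. Acad. Arts Sci. 58 (1923).

\bibitem{DD} I.~Daubechies, R.~DeVore, Approximating a bandlimited function
using very coarsely quantized data: a family of stable sigma-delta modulators of
arbitrary order, Ann. of Math. 158 (2003), 679--710.

\bibitem{DM} P.~Djakov, B.~Mityagin, Unconditional convergence of spectral
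decompositions of 1D Dirac operators with regular boundary conditions, Indiana
Univ. Math. J. 61 (2012), 359--398.

\bibitem{Gun} C.S.~G\"unt\"urk, One-bit sigma-delta quantization with
exponential accuracy, Comm. Pure Appl. Math. 56 (2003), 1608--1630.

\bibitem{Kato} T.~Kato, Wave operators and similarity for some non-selfadjoint
operators, Math. Ann. 162 (1966), 258--279.

\bibitem{Lev} B.Ya.~Levin, Lectures on Entire Functions, Amer. Math. Soc., 1996.

\bibitem{LM14} A.A.~Lunyov, M.M.~Malamud, On spectral synthesis for dissipative
Dirac type operators, Integral Equations Operator Theory 80 (2014), 79--106.

\bibitem{LM15} A.A.~Lunyov, M.M.~Malamud, On the completeness and Riesz basis
property of root subspaces of boundary value problems for first order systems
and applications, J. Spectr. Theory 5 (2015), 17--70.

\bibitem{LM16} A.A.~Lunyov, M.M.~Malamud, On the Riesz basis property of root
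vectors system for $2\times2$ Dirac type operators, J. Math. Anal. Appl. 441
(2016), 57--103.

\bibitem{LM21} A.A.~Lunyov, M.M.~Malamud, On transformation operators and Riesz
basis property of root vectors system for $n\times n$ Dirac type operators.
Application to the Timoshenko beam model, arXiv:2112.07248.

\bibitem{LM23} A.A.~Lunyov, M.M.~Malamud, On the trace formulas and completeness
property of root vectors systems for $2\times2$ Dirac type operators,
arXiv:2312.15933.

\bibitem{Mak} A.~Makin, On the completeness of root function system of the Dirac
operator with two-point boundary conditions, arXiv:2304.06108.

\bibitem{MO} M.M.~Malamud, L.L.~Oridoroga, On the completeness of root subspaces
of boundary value problems for first order systems of ordinary differential
equations, J. Funct. Anal. 263 (2012), 1939--1980.

\bibitem{March} V.A.~Marchenko, Sturm--Liouville Operators and Applications,
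Birkh\"auser, 1986.

\bibitem{Mar70} A.S.~Markus, The problem of spectral synthesis for operators
with point spectrum, Math. USSR-Izv. 4 (1970), 670--696.

\bibitem{Nik} N.K.~Nikol'skii, Treatise on the Shift Operator, Springer, 1986.

\bibitem{SS} A.M.~Savchuk, A.A.~Shkalikov, The Dirac operator with
complex-valued summable potential, Math. Notes 96 (2014), 777--810.

\bibitem{Sh} A.A.~Shkalikov, Regular spectral problems for systems of ordinary
differential equations of the first order, Russian Math. Surveys 76 (2021).

\bibitem{Sim} B.~Simon, Trace Ideals and Their Applications, 2nd ed., Amer.
Math. Soc., 2005.

\end{thebibliography}
\end{document}
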